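# A short proof of the Littlewood–Paley characterization of Hardy spaces on homogeneous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato proved that on a homogeneous group the $H^p$ quasi-norm, $0<p\le1$, is equivalent to the $L^p$ quasi-norm of a non-degenerate Littlewood–Paley $g$-function. We obtain both inequalities by cutting the given reproducing formula into two pieces. The proof uses no Peetre maximal function, sub-mean-value inequality, vector-valued maximal inequality, singular integral theory or atomic decomposition. The only boundedness theorem quoted is the scalar Hardy–Littlewood theorem on $L^2$. The proof also shows that vanishing moments up to homogeneous degree $\gamma(1/p-1)$ suffice, where $\gamma$ is the homogeneous dimension.

## 1. Introduction

### Setting and theorem

We use the setting of [FoS, S1]. The group $\mathbb H$ is $\mathbb R^n$ with a polynomial group law satisfying $(ux)(vx)=(u+v)x$ for $u,v\in\mathbb R$. Lebesgue measure is bi-invariant, and the dilations
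$$A_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n),\qquad 1=a_1\le\dots\le a_n,$$
are automorphisms. Put $\gamma=\sum a_j$. For a multi-index $I$, put $|I|=\sum i_j$ and $[I]=\sum a_ji_j$. The homogeneous norm $\rho$ is continuous, vanishes only at $0$, and satisfies
$$\rho(A_tx)=t\rho(x),\qquad \rho(x^{-1})=\rho(x),\qquad \rho(xy)\le c_0(\rho(x)+\rho(y)).$$
We write
$$\rho(x,y)=\rho(y^{-1}x),\qquad \psi_t(x)=t^{-\gamma}\psi(A_t^{-1}x),\qquad f*\psi(x)=\int f(y)\psi(y^{-1}x)\,dy .$$
The right-invariant derivatives are $Y_j\psi(x)=\frac{d}{du}\psi((ue_j)x)|_{u=0}$ and $Y^I=Y_1^{i_1}\cdots Y_n^{i_n}$.

Fix $0<p\le1$ and any integer $N>\gamma(1/p-1)$, and put $L=(N+1)(\gamma+1)$. For $\Phi\in\mathscr S$ and $f\in\mathscr S'$ define
$$\|\Phi\|_{(N)}=\sup_{|I|\le N,\ x}(1+\rho(x))^L|Y^I\Phi(x)|,\qquad Mf=\sup_{\|\Phi\|_{(N)}\le1,\ t>0}|f*\Phi_t| .$$
The space $H^p$ consists of those $f$ with $\|f\|_{H^p}=\|Mf\|_p<\infty$. Every choice of $N$ allowed in [FoS, S1] is covered.

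**Theorem.** *Let $\varphi^{(\ell)},\eta^{(\ell)}\in\mathscr S$, $1\le\ell\le m$, satisfy*
$$\int\varphi^{(\ell)}\,dx=0,\qquad \int\eta^{(\ell)}(x)x^I\,dx=0\quad\text{whenever } [I]\le\gamma(1/p-1),$$
*and*
$$\lim_{\varepsilon\to0,\ R\to\infty}\ \sum_{\ell=1}^m\int_\varepsilon^R\varphi^{(\ell)}_t*\eta^{(\ell)}_t\,\frac{dt}t=\delta\quad\text{in }\mathscr S'. \tag{1}$$
*Let $g_\psi f=\big(\int_0^\infty|f*\psi_t|^2\,dt/t\big)^{1/2}$. There are constants $c,C>0$ such that*
$$c\|f\|_{H^p}\le\sum_{\ell=1}^m\|g_{\varphi^{(\ell)}}f\|_p\le C\|f\|_{H^p}\qquad\text{for all }f\in H^p .$$

This is Theorem 1.1 of Sato [S1], with the unspecified moment order $d$ of that theorem taken to be $\max\{[I]:[I]\le\gamma(1/p-1)\}$.

### Previous results and proofs

The Euclidean theorem is due to Uchiyama [U]; another proof is in [S2]. On homogeneous groups, Folland and Stein [FoS, Ch. 7] proved the upper bound. They proved the lower bound for area integrals, and for heat-kernel $g$-functions on stratified groups.

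The general lower bound is due to Sato. His proof has two stages.

1. It bounds a square function of Peetre maximal functions by the $g$-function. This uses a self-improving pointwise estimate and the Fefferman–Stein vector-valued maximal inequality.
2. It bounds $\|f\|_{H^p}$ by that larger square function. This uses singular integrals on Hilbert-space-valued Hardy spaces and a second, specially factored reproducing formula.

A density argument completes the proof. As written, it uses moments of $\eta^{(\ell)}$ up to degree $2\gamma/p$.

More recently, Hu, Rottensteiner, Ruzhansky and van Velthoven [HRRV] developed Triebel–Lizorkin spaces on homogeneous groups, using kernels with all moments vanishing, and identified $H^p$ with $\dot F^0_{p,2}$. Their counterpart of the first stage uses a sub-mean-value inequality in the style of [ST], again with Peetre maximal functions and the vector-valued maximal inequality.

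### What is new

The proof below omits the first stage: it never passes to a larger square function. It rests on one observation. If $\rho(x,y)\le\tau$, then
$$\Big(\int_\tau^\infty|f*\varphi_t(y)|^2\,\frac{dt}t\Big)^{1/2}\le g_\varphi f(x)+C\,Mf(x).$$
The error term is the function we want to estimate, and $C$ is not small. But the left side is also at most $g_\varphi f(y)$. The minimum of these two bounds controls the good part of a Calderón–Zygmund type decomposition by $g_\varphi f$ alone. The bad part is estimated in $L^r$ with $r<p$, which allows it to be absorbed.

This direct estimate also replaces the second stage. It applies to every $f\in H^p$ and needs only the moments required of an $H^p$ atom. The lower bound is complete at the end of Section 4. The upper bound is quoted in [S1]; Section 5 derives it from the same decomposition.

The surrounding devices are classical. Cutting a reproducing formula along tents over level sets, and summing the scales as in Section 5, go back to Calderón [C]; see also [CMS, DKKP]. The use of distribution functions and absorption follows [BG, FS2]. Comparing truncated operators at nearby points is familiar from [CF], and the duality estimate for the Marcinkiewicz integral in Section 5 follows the approach of [FS1]. Section 2 contains standard estimates of the kind found in [FoS], with proofs.

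### Background used

We use the following basic facts from [FoS, Chs. 1–2].

* A ball of radius $t$ has measure $Ct^\gamma$, and $\int_{\rho\ge t}\rho^{-\gamma-\sigma}\,dx=C_\sigma t^{-\sigma}$ for $\sigma>0$. Also $|x^I|\le C_I\rho(x)^{[I]}$ and $1+\rho(xy)\le c_0(1+\rho(x))(1+\rho(y))$.
* A product of at most $N$ of the $Y_j$ is a linear combination of the $Y^I$ with $|I|\le N$.
* If $\zeta\in\mathscr S$ and $\int\zeta=1$, then $f*\zeta_\varepsilon\to f$ in $\mathscr S'$ as $\varepsilon\to0$.
* **(HL)** If $P=(1+\rho)^{-R}$ with $R>\gamma$, then $u\mapsto\sup_t|u|*P_t$ is bounded on $L^2$, since it is dominated by the Hardy–Littlewood maximal operator.

## 2. Standard estimates

Regard $\varphi=(\varphi^{(\ell)})$ and $\eta=(\eta^{(\ell)})$ as $\mathbb C^m$-valued, and write $v\cdot w=\sum v_\ell w_\ell$. Fix $f\in H^p$ and put
$$F(y,t)=f*\varphi_t(y),\qquad gf(y)=\Big(\int_0^\infty|F(y,t)|^2\,\frac{dt}t\Big)^{1/2},\qquad d\mu=\frac{dy\,dt}t .$$
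We must show that $\|gf\|_p$ and $\|Mf\|_p$ are comparable. The function $Mf$ is lower semicontinuous as a supremum of continuous functions, and so is $gf$ by Fatou's lemma.

The numbers $[I]$ have no finite accumulation point. We can therefore fix $K$ with $\gamma(1/p-1)<K<N$ such that $\int\eta(x)x^I\,dx=0$ whenever $[I]<K$. Then fix $r$ with
$$\frac{\gamma}{\gamma+K}<r<p .$$
Put $D=\gamma+K+1$, and note that $D+\gamma<L$. Constants in $\lesssim$ depend only on the group, the fixed exponents and the fixed Schwartz functions involved.

**Lemma 1.** *For $\psi\in\mathscr S$,*
$$|f*\psi_t(y)|\lesssim(1+\rho(x,y)/t)^L\,Mf(x), \tag{2}$$
$$|f*\psi_t(y)-f*\psi_t(x)|\lesssim\frac{\rho(x,y)}t\,Mf(x)\qquad\text{if }\rho(x,y)\le t, \tag{3}$$
$$\|f*\psi_t\|_\infty\lesssim t^{-\gamma/p}\|Mf\|_p. \tag{4}$$

*Proof.* Write $y=x(A_tv)$, so that $\rho(v)=\rho(x,y)/t$, and put $\psi^v(z)=\psi(zv)$. Then $f*\psi_t(y)=f*(\psi^v)_t(x)$ and $Y^I(\psi^v)=(Y^I\psi)^v$. Thus $\|\psi^v\|_{(N)}\lesssim(1+\rho(v))^L$, which gives (2).

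Since the group law is polynomial, the mean value theorem in $v$ gives $\|\psi^v-\psi\|_{(N)}\lesssim|v|\lesssim\rho(v)$ for $\rho(v)\le1$. This gives (3). For (4), average the $p$-th power of (2) over $\{x:\rho(x,y)<t\}$. ∎

**Lemma 2.** *There is $\zeta\in\mathscr S$, independent of $f$, with $\int\zeta=1$ and*
$$f*\zeta_\varepsilon(x)=\iint_{t>\varepsilon}F(y,t)\cdot\eta_t(y^{-1}x)\,d\mu \tag{5}$$
*for all $x\in\mathbb H$ and $\varepsilon>0$. The integral converges absolutely, uniformly in $x$.*

*Proof.* Put $\omega=\sum_\ell\varphi^{(\ell)}*\eta^{(\ell)}$ and $\zeta=\int_1^\infty\omega_t\,dt/t$. Then $\zeta$ is smooth and bounded, and $\zeta_\varepsilon-\zeta_R=\int_\varepsilon^R\omega_t\,dt/t$. As $\|\zeta_R\|_\infty\to0$, condition (1) says that $\zeta_\varepsilon\to\delta$ in $\mathscr S'$.

Hence $\zeta=-\int_0^1\omega_t\,dt/t$ away from the origin. This integral and all its derivatives decay rapidly at infinity. So $\zeta\in\mathscr S$, and $\zeta_\varepsilon\to\delta$ forces $\int\zeta=1$. Finally,
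$$f*\zeta_\varepsilon(x)-f*\zeta_R(x)=\iint_{\varepsilon<t<R}F(y,t)\cdot\eta_t(y^{-1}x)\,d\mu .$$
Let $R\to\infty$ and apply (4) to $\zeta$ and $\varphi$. ∎

**Lemma 3.** *Let $0\le k\le N$ and $\alpha,\beta\in\mathscr S$, with $\int\alpha(y)y^I\,dy=0$ whenever $[I]<k$. For $0<t\le1$,*
$$|\alpha_t*\beta(z)|\le Ct^k(1+\rho(z))^{-D}\,\|\beta\|_{(N)}\int|\alpha|(1+\rho)^{D+k}\,dy,$$
*with $C$ independent of $\alpha$ and $\beta$.*

*Proof.* Assume $\|\beta\|_{(N)}=1$. The $j$-th derivative of $u\mapsto\beta((-uy)z)$ is $\big((-\sum y_iY_i)^j\beta\big)((-uy)z)$. For $\rho(y)\le1$, Taylor's formula on $[0,1]$ therefore gives
$$\beta(y^{-1}z)=\sum_{|I|<N}c_I(z)y^I+O\big(\rho(y)^N(1+\rho(z))^{-D}\big),\qquad |c_I(z)|\le C(1+\rho(z))^{-D}.$$
Let $Q_z(y)$ be the sum of the terms with $[I]<k$. Then
$$|\beta(y^{-1}z)-Q_z(y)|\le C\rho(y)^k(1+\rho(y))^D(1+\rho(z))^{-D}$$
for $\rho(y)\le1$. For $\rho(y)>1$ this bound holds for the two terms separately. Integrate against $\alpha_t(y)$, which annihilates $Q_z$. ∎

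From now on, **$T$ denotes either $M$ or $g$.**

**Lemma 4.**

(a) *If $\psi\in\mathscr S$, $\int\psi=0$ and $H\in L^2(\mu)$, then*
$$\Big\|\iint H(y,t)\,\psi_t(y^{-1}\,\cdot\,)\,d\mu\Big\|_2\lesssim\|H\|_{L^2(\mu)},$$
*provided the integral converges absolutely at each point.*

(b) *$T$ is bounded on $L^2$.*

(c) *$T(\eta^{(\ell)}_t)(z)\lesssim t^K\rho(z)^{-\gamma-K}$.*

*Proof.* Put $\psi^*(x)=\overline{\psi(x^{-1})}$, so that $(\alpha*\beta)^*=\beta^**\alpha^*$.

(a) This identity and Lemma 3 with $k=1$ give $\|\psi_t*\psi_s^*\|_1\lesssim\min(t/s,s/t)$. By Fatou's lemma we may assume that $H$ vanishes for $t$ outside a compact subset of $(0,\infty)$. Write $H^t=H(\cdot,t)$. The square of the left side equals
$$\iint\langle H^t*\psi_t*\psi_s^*,H^s\rangle\,\frac{dt}t\frac{ds}s\lesssim\iint\min\Big(\frac ts,\frac st\Big)\big(\|H^t\|_2^2+\|H^s\|_2^2\big)\frac{dt}t\frac{ds}s\lesssim\|H\|_{L^2(\mu)}^2 .$$

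(b) For $g$, take the adjoint of (a) with $\psi=(\varphi^{(\ell)})^*$. For $M$, use (HL).

(c) By scaling, assume $t=1$. Let $\|\Phi\|_{(N)}\le1$. For $s\ge1$, Lemma 3 with $k=K$ gives
$$|\eta^{(\ell)}*\Phi_s(z)|=s^{-\gamma}|\eta^{(\ell)}_{1/s}*\Phi(A_s^{-1}z)|\lesssim s(s+\rho(z))^{-D}. \tag{6}$$
For $s\le1$, apply Lemma 3 with $\alpha=\Phi^*$, $\beta=(\eta^{(\ell)})^*$ and $k=0$. Since $D+\gamma<L$, it gives $|\eta^{(\ell)}*\Phi_s(z)|\lesssim(1+\rho(z))^{-D}$ uniformly in $\Phi$. Both bounds are at most $\rho(z)^{1-D}=\rho(z)^{-\gamma-K}$, which proves (c) for $M$.

If $\Phi$ is a component of $\varphi$, we may take $k=1$ in the last step. The bound in (6) then holds for all $s>0$, and its norm in $L^2(ds/s)$ is $C\rho(z)^{1-D}$. This proves (c) for $g$. ∎

## 3. Cutting the reproducing formula

Let $\Omega\subset\mathbb H$ be open and of finite measure. Put
$$\tau(y)=\min_{x\notin\Omega}\rho(x,y),$$
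and let $\bar y\notin\Omega$ be a point attaining the minimum. The function $\tau$ is upper semicontinuous, is positive exactly on $\Omega$, and satisfies
$$\tau(y)\le c_0\big(\rho(y,z)+\tau(z)\big). \tag{7}$$
For $\varepsilon>0$, split (5) as $f*\zeta_\varepsilon=h+b$, where
$$h(x)=\iint_{t>\max(\varepsilon,\tau(y))}F(y,t)\cdot\eta_t(y^{-1}x)\,d\mu,\qquad b(x)=\iint_{\varepsilon<t\le\tau(y)}F(y,t)\cdot\eta_t(y^{-1}x)\,d\mu .$$
By (4), both are bounded functions. All constants below are independent of $f$, $\Omega$ and $\varepsilon$.

**Lemma 5.** $\displaystyle\int_{\Omega^c}(Tb)^r\,dx\lesssim\int_\Omega(Mf)^r\,dx.$

*Proof.* Fix $x\notin\Omega$. For $t\le\tau(y)$ put $q(y,t)=|F(y,t)|\,(t/\rho(x,y))^{\gamma+K}$. Since $T$ commutes with left translations, Minkowski's inequality and Lemma 4(c) give
$$Tb(x)\lesssim\iint_{t\le\tau(y)}q\,t^{-\gamma}\,d\mu\le(\sup q)^{1-r}\iint_{t\le\tau(y)}q^r\,t^{-\gamma}\,d\mu. \tag{8}$$
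Put $\sigma=(\gamma+K)r-\gamma>0$. We compare
$$q^rt^{-\gamma}=\frac{|F(y,t)|^r\,t^\sigma}{\rho(x,y)^{\gamma+\sigma}}\qquad\text{with}\qquad U(x)=\int_\Omega\frac{Mf(z)^r\,\tau(z)^\sigma}{\rho(x,z)^{\gamma+\sigma}}\,dz .$$
Since $|F(y,t)|\lesssim Mf(y)$, integration in $t$ shows that the last integral in (8) is $\lesssim U(x)$.

To bound the supremum, let $t\le\tau(y)$ and $\rho(y,z)<t/(2c_0)$. By (2), (7) and the inequality $t\le\rho(x,y)$, respectively,
$$|F(y,t)|\lesssim Mf(z),\qquad t\le2c_0\tau(z),\qquad\rho(x,z)\le2c_0\rho(x,y).$$
So $z\in\Omega$, and $q(y,t)^rt^{-\gamma}$ is at most a constant times the integrand of $U(x)$ at $z$. These points $z$ form a ball of measure $Ct^\gamma$. Integrating over it gives $q(y,t)^r\lesssim U(x)$.

Now (8) gives $Tb(x)^r\lesssim U(x)$. Integrate over $x\notin\Omega$, using
$$\int_{\Omega^c}\rho(x,z)^{-\gamma-\sigma}\,dx\le\int_{\rho(x,z)\ge\tau(z)}\rho(x,z)^{-\gamma-\sigma}\,dx\lesssim\tau(z)^{-\sigma}.\qquad∎$$

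The next lemma reduces both halves of the theorem to $L^2$ estimates for $h$.

**Lemma 6.** *Let $W\in L^p$ be lower semicontinuous with $W\ge Mf$, and let $V\ge0$ be measurable. Suppose that, uniformly in $\lambda,\varepsilon>0$, the function $h$ associated with $\Omega=\{W>\lambda\}$ satisfies*
$$\|h\|_2\lesssim\|\min(V,\lambda)\|_2. \tag{9}$$
*Then, uniformly in $0<\theta\le1$,*
$$\|Tf\|_p^p\lesssim\theta^{p-r}\|W\|_p^p+\theta^{p-2}\|V\|_p^p. \tag{10}$$

*Proof.* By Chebyshev's inequality, Lemma 5, Lemma 4(b) and (9),
$$\begin{aligned}
|\{T(f*\zeta_\varepsilon)>\theta\lambda\}|&\le|\Omega|+|\{x\notin\Omega:Tb>\theta\lambda/2\}|+|\{Th>\theta\lambda/2\}|\\
&\lesssim(\theta\lambda)^{-r}\int_{W>\lambda}W^r\,dx+(\theta\lambda)^{-2}\int\min(V,\lambda)^2\,dx .
\end{aligned}$$
Multiply by $p\,\theta^p\lambda^{p-1}$ and integrate over $\lambda>0$. Since
$$\int_0^W\lambda^{p-r-1}\,d\lambda=\frac{W^{p-r}}{p-r},\qquad\int_0^\infty\lambda^{p-3}\min(V,\lambda)^2\,d\lambda=\Big(\frac1p+\frac1{2-p}\Big)V^p,$$
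we obtain (10) with $T(f*\zeta_\varepsilon)$ on the left.

As $\varepsilon\to0$, we have $f*\zeta_\varepsilon*\Phi_s(x)\to f*\Phi_s(x)$ for all $\Phi\in\mathscr S$, $s>0$ and $x\in\mathbb H$. Hence $Tf\le\liminf_jT(f*\zeta_{1/j})$ pointwise, and Fatou's lemma gives (10). ∎

## 4. The lower bound

We may assume $\|gf\|_p<\infty$. Take $W=Mf+gf$ and $\Omega=\{W>\lambda\}$. For $t>\tau(y)$, inequality (3) and $Mf(\bar y)\le\lambda$ give
$$|F(y,t)|\le|F(\bar y,t)|+C\lambda\,\frac{\tau(y)}t .$$
Consequently
$$\Big(\int_{\tau(y)}^\infty|F(y,t)|^2\,\frac{dt}t\Big)^{1/2}\le gf(\bar y)+C\lambda\lesssim\lambda .$$
The left side is also at most $gf(y)$. So Lemma 4(a), applied to each component of $\eta$, gives
$$\|h\|_2^2\lesssim\int_{\mathbb H}\int_{\tau(y)}^\infty|F(y,t)|^2\,\frac{dt}t\,dy\lesssim\int_{\mathbb H}\min(gf,\lambda)^2\,dy .$$
This is (9) with $V=gf$. Lemma 6 with $T=M$ now yields
$$\|Mf\|_p^p\le C\theta^{p-r}\big(\|Mf\|_p^p+\|gf\|_p^p\big)+C\theta^{p-2}\|gf\|_p^p .$$
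Since $r<p$, we can choose $\theta\in(0,1]$ with $C\theta^{p-r}\le\frac12$. The hypothesis $f\in H^p$ says that $\|Mf\|_p$ is finite, so it can be absorbed on the left. Thus
$$\|Mf\|_p\lesssim\|gf\|_p .\qquad∎$$

## 5. The upper bound

Take $W=Mf$ and $\Omega=\{Mf>\lambda\}$. We prove (9) with $V=Mf$.

Replace $\tau(y)$ by $\tau(x)$ in the integral defining $h(x)$. By (5), the result is
$$h_0(x)=f*\zeta_{\max(\varepsilon,\tau(x))}(x).$$
Applying (2) at the points $x$ and $\bar x$ gives $|h_0(x)|\lesssim\min(Mf(x),\lambda)$.

The integrands of $h(x)$ and $h_0(x)$ differ only where
$$\min(\tau(x),\tau(y))<t\le s,\qquad s:=\max(\tau(x),\tau(y)).$$
There (7) gives $s\le c_0(t+\rho(x,y))$. With $P=(1+\rho)^{-\gamma-L-1}$, it follows that
$$|\eta_t(y^{-1}x)|\lesssim\frac{t^{L+1}}{(t+\rho(x,y))^{\gamma+L+1}}\lesssim(t/s)^{L+1}P_s(y^{-1}x).$$
Also $|F(y,t)|\lesssim(s/t)^L\lambda$, by (2) at the point $\bar y$. Multiply these two bounds and integrate over $0<t\le s$ against $dt/t$. The result is $\lesssim\lambda P_s(y^{-1}x)$. Here $s$ is positive and equals $\tau(x)$ or $\tau(y)$, so integration in $y$ gives
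$$|h(x)-h_0(x)|\lesssim\lambda\mathbf 1_\Omega(x)+\lambda J(x),\qquad J(x)=\int_\Omega P_{\tau(y)}(y^{-1}x)\,dy .$$
For $u\ge0$ with $\|u\|_2\le1$, (HL) and the Cauchy–Schwarz inequality give
$$\int Ju\,dx=\int_\Omega u*P_{\tau(y)}(y)\,dy\lesssim|\Omega|^{1/2}.$$
Hence $\|J\|_2\lesssim|\Omega|^{1/2}$, and
$$\|h\|_2\lesssim\|\min(Mf,\lambda)\|_2+\lambda|\Omega|^{1/2}\lesssim\|\min(Mf,\lambda)\|_2 .$$
Lemma 6 with $T=g$ and $\theta=1$ gives $\|gf\|_p\lesssim\|Mf\|_p$. This completes the proof of the theorem. ∎
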